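# Nerve impulse propagation for the FitzHugh–Nagumo system in random channels

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the FitzHugh–Nagumo system in an infinite channel that need not be periodic or close to a cylinder. If the excitation threshold and the recovery rate are small, every channel of bounded geometry carries a locally unique, exponentially stable travelling pulse. In a stationary ergodic channel the pulse has a non-random speed. Under a mixing condition its arrival times obey a central limit theorem.

*Keywords*: FitzHugh–Nagumo system, travelling pulse, random channel, transition front.

*Mathematics Subject Classification*: 35K57, 35B35, 60K37, 92C20.

## 1. Introduction

Freidlin and Hu [FH] found the asymptotic speed of a KPP front in a narrow random channel with side wings. They named nerve impulse propagation as one source of the problem. A KPP front, however, has no threshold and leaves the medium excited forever, whereas a nerve fibre fires and then recovers. The standard model of this behaviour is the FitzHugh–Nagumo system

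$$u_t=\Delta u+f(u)-w,\qquad w_t=\varepsilon(u-\gamma w)\quad\text{in }D,\qquad \partial_{\mathbf n}u=0\ \text{ on }\partial D,\tag{1.1}$$

with $f(u)=u(u-a)(1-u)$. This system has no comparison principle. In an irregular channel there is also no ordinary differential equation for the wave and no eigenvalue problem for its stability. We work under the following assumptions.

**Assumption 1.** (geometry) $D\subset\mathbb R\times\mathbb R^{N-1}$ is a domain within distance $\Lambda$ of the $x_1$-axis, and $x_1$ takes all real values on it. In balls of radius $1/\Lambda$ centred on $\partial D$, it lies above a graph of $C^{2,1}$ norm at most $\Lambda$. Any $x,y\in D$ are joined in $D$ by a path of length at most $\Lambda(1+|x-y|)$.

Wings, bottlenecks and chambers of bounded size are allowed. Put $m=\frac23(1+a)$ and $w_*=f(m)$.

**Assumption 2.** (kinetics) $0<a<\frac12$, $\gamma>0$ and $g:=m-\gamma w_*>0$.

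**Assumption 3.** (no blocking) The Nagumo equation $v_t=\Delta v+f(v)$ in $D$, with the Neumann condition, has a solution $0<\Phi<1$ defined for all $t\in\mathbb R$ such that, for some $\mu>0$,

$$\Phi_t\ge\mu\min\{\Phi,1-\Phi\},\qquad \sigma(x)-\sigma(y)\ge\mu(x_1-y_1)-1/\mu\quad\text{for }x_1\ge y_1 .$$

Here $\sigma(x)$ is the time at which $\Phi(\cdot,x)=\frac12$.

Some condition of this kind is natural, since an abrupt widening can block a Nagumo front [BBC]. In a straight cylinder Assumption 3 holds for all $a<\frac12$. We show that it holds in *every* channel once $a\le a_0(N,\Lambda)$ (Theorem 2.1).

The last two assumptions are used only in Theorem 6.2.

**Assumption 4.** (stationarity) $D$ is random, and its law is invariant and ergodic under shifts along the $x_1$-axis. Assumptions 1 and 3 hold almost surely with non-random $\Lambda$ and $\mu$.

**Assumption 5.** (mixing) The strong mixing coefficients between the shapes of $D\cap\{x_1\le0\}$ and $D\cap\{x_1\ge L\}$ are summable over $L\in\mathbb N$.

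Our main result is Theorem 6.1. For small $\varepsilon$, system (1.1) has a travelling pulse, defined for all times and close to the rest state far ahead and far behind. It excites each point for a time $(d+o(1))/\varepsilon$, where $d$ does not depend on the channel. It attracts nearby data exponentially fast, up to a time shift, and the size of this neighbourhood does not depend on $\varepsilon$. Theorem 6.2 gives its speed and its fluctuations in a random channel.

The channel need not be narrow. On the other hand, our constants are not uniform as its width tends to zero, and we do not treat the birth of a pulse from an arbitrary stimulus.

On the homogeneous line the pulse was constructed by Hastings [Ha] and Carpenter [Ca], and its stability is due to Jones [J] and Yanagida [Y]. The results known to us in inhomogeneous media concern lattices [HS, SH], rapidly oscillating periodic coefficients [GR], and slightly deformed cylinders [TBS]. The last is the closest to our setting, and shows that solutions stay near the pulses of the straight cylinder. We know of no earlier construction of a pulse in a channel with variations of order one, even a periodic one. For scalar equations, fronts in general media are studied in [BH, NR, Z], and a central limit theorem is proved in [N].

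The picture of a pulse as a front and a back joined by slow pieces is classical, as is the order $\varepsilon$ of the rate at which their distance relaxes [J, Y]. We also use the barriers of Fife and McLeod [FM], exponential weights as in [S], and the cancellation of the coupling terms in the energy, as in [RS]. Spectral theory is replaced by Harris' theorem for a Markov chain attached to the front.

Section 2 constructs the scalar front and an approximate pulse. Section 3 contains three linear estimates. Section 4 shows that pulse-like solutions stay pulse-like. Section 5 proves that the linearization along any such solution contracts. Section 6 contains the main theorems.

## 2. Set up

Constants $C,c>0$ depend only on $N,\Lambda,a,\gamma,\mu$. Further dependence is shown by a subscript. We write $\|p\|=\sup_D|p|$ and $\|p\|_\rho=\sup_D|p|/\rho$. All parabolic equations carry the Neumann condition.

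By Assumption 1, the Schauder and $W^{2,1}_p$ estimates and the parabolic Harnack inequality hold uniformly up to the boundary. Fix a function $\hat x$ with $\partial_{\mathbf n}\hat x=0$ and $|\hat x-x_1|+|\nabla\hat x|+|\Delta\hat x|\le C$.

**Theorem 2.1.** *There is $a_0=a_0(N,\Lambda)>0$ such that Assumption 1 implies Assumption 3 for every $a\in(0,a_0]$, with $\mu=\mu(N,\Lambda,a)$.*

**Proof.** Let $a\le\frac18$ and $\mu_0=\frac1{16}$, so that $\int_0^1f>\mu_0/2$. Minimize

$$\int_D\Big(\tfrac12|\nabla\psi|^2-\int_0^\psi f+\tfrac12\mu_0\psi^2\Big)dx$$

over $0\le\psi\le1$ vanishing outside a long piece of the channel. The minimum is negative, so the minimizer $\psi$ is not zero. It satisfies $\Delta\psi+f(\psi)\ge\mu_0\psi$ weakly in $D$.

Let $v$ solve the Nagumo equation with $v(0)=\psi$. For small $t$ the function $e^{\mu_0t/2}\psi$ is a subsolution, so $v(h)-\psi\ge\frac12\mu_0h\psi$ for small $h$. Since $|f'|\le1$ on $[0,1]$, we get

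$$v_t\ge\tfrac12\mu_0e^{-t}e^{t\Delta}\psi\ge\tfrac12\mu_0e^{-2t}v .\tag{2.1}$$

Next suppose that $t\ge3$, $v(t,y)=\frac12$ and $v_t(t,y)=\theta$. In this paragraph the constants depend only on $N,\Lambda$. For a fixed small $h$ we have $f(v(t-h))\ge c$ on a fixed neighbourhood of $y$. By Harnack's inequality, $v_t(t-h)\le C_L\theta$ on $\{|x_1-y_1|\le L\}$. Multiply the equation at time $t-h$ by $\varphi^2/(1+v)$, where $\varphi=(1-|x_1-y_1|/L)_+$. This gives

$$\int\frac{(f(v)-v_t)\varphi^2}{1+v}\le\int|\nabla\varphi|^2\le\frac CL .$$

Since $f\ge-a^2$, it follows that $c\le C/L+CL(a^2+C_L\theta)$. Choose $L$ large and then $a_0$ small. We conclude that $\theta\ge c$.

The operator $\partial_t-\Delta-f'(v)$ maps

$$v_t-\mu v\ \mapsto\ \mu v^2(1+a-2v),\qquad v_t-\mu(1-v)\ \mapsto\ \mu(1-v)^2(2v-a).$$

These expressions are nonnegative on $\{v<\frac12\}$ and $\{v>\frac12\}$ respectively. By (2.1), the bound on $\{v=\frac12\}$ and the maximum principle, $v_t\ge\mu\min\{v,1-v\}$ for $t\ge3$ and small $\mu$. Hence the time $\sigma_v(x)$ at which $v=\frac12$ is finite. It is Lipschitz where it exceeds $3$.

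Let $y$ be far to the right of the support of $\psi$. Up to a time $t_1=\sigma_v(y)-C_a$ we have $v\le a/2$ on $\{\hat x=\hat x(y)\}$. For small $b=b(a)>0$, the function $\frac a2e^{-b(\hat x-\hat x(y))}$ is a supersolution to the right of this set. Thus $v(t_1)\le e^{-b(\hat x-\hat x(y))}$ on $D$. Since $f(v)\le v$, we get $v(t)\le e^{2(t-t_1)-b(\hat x-\hat x(y))}$ for $t\ge t_1$. Therefore

$$\sigma_v(x)-\sigma_v(y)\ge\tfrac b2(x_1-y_1)-C_a .$$

Move the support of $\psi$ to $-\infty$, and shift time so that $v=\frac12$ at time $0$ at a fixed point. A subsequential limit is the required $\Phi$, after decreasing $\mu$. $\square$

From now on Assumptions 1–3 are in force. Put $s=t-\sigma(x)$. By the implicit function theorem, $\nabla\sigma$ and $D^2\sigma$ are bounded and $\partial_{\mathbf n}\sigma=0$. The sets $\{x:|s|\le K\}$ are nonempty and have diameter at most $C_K$. The Schauder and Harnack estimates give

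$$\min\{\Phi,1-\Phi\}+\Phi_t+|\Phi_{tt}|+|\nabla\Phi|+|D^2\Phi|\le Ce^{-\mu|s|},\qquad \Phi_t\ge c_K\ \text{ if }|s|\le K.\tag{2.2}$$

We write $\Phi(j)$ and $\Phi_t(j)$ for these functions of $x$ at time $j$.

Let $\kappa=a/2$. Fix $\lambda\in(0,\mu/3]$ so small that

$$|\rho_t|+|\Delta\rho|\le\tfrac\kappa4\rho\qquad\text{for }\rho=e^{\lambda's},\ \cosh\lambda's,\ 1/\cosh\lambda's,\quad 0\le\lambda'\le3\lambda.\tag{2.3}$$

**Lemma 2.1.** *The front $\Phi$ is unique up to a shift of time.*

**Proof.** By (2.2) there are $M,\eta_*>0$ such that, for $\eta\le\eta_*$ and $t\ge t_0$, the functions

$$\Phi\big(t\pm M\eta(1-e^{-\kappa(t-t_0)/2})\big)\pm\eta e^{-\kappa(t-t_0)/2}\tag{2.4}$$

are super- and subsolutions [FM]. Let $\tilde\Phi$ be another front. At any time it lies between $\Phi(t-B)-\eta_*$ and $\Phi(t+B)+\eta_*$ for some $t$, with $B$ fixed. Apply (2.4) from times tending to $-\infty$. This shows that $\tilde\Phi$ lies between two time shifts of $\Phi$. Shift $\Phi$ so that $\tilde\Phi\le\Phi$ and no delay of $\Phi$ preserves this inequality.

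If $\liminf_{t\to-\infty}\|\Phi(t)-\tilde\Phi(t)\|=0$, then (2.4) gives $\tilde\Phi=\Phi$. Otherwise Harnack's inequality gives $\Phi-\tilde\Phi\ge c_K$ on $\{|s|\le K\}$ for all very negative $t$. For small $h>0$ we then have $\tilde\Phi(t)\le\Phi(t-h)+Che^{-\mu K}$. Take $K$ with $MCe^{-\mu K}\le\frac12$. Applying (2.4) from $-\infty$ gives $\tilde\Phi\le\Phi(\cdot-h/2)$, a contradiction. $\square$

We now build an approximate pulse. The cubic has the symmetry

$$f(m-u)=w_*-f(u).\tag{2.5}$$

So $m-\Phi$ solves the first equation of (1.1) with $w\equiv w_*$. It will be the back of the pulse.

Let $H_-(w)<H_+(w)$ be the outer roots of $f(u)=w$ for $w$ near $[0,w_*]$. Extend them to smooth decreasing functions with bounded derivatives, and put $J=H_+-H_-$. We have

$$H_-(0)=0,\quad H_+(0)=1,\quad H_-(w_*)=m-1,\quad H_+(w_*)=m.$$

Moreover $f'\le-a$ on $H_\pm([0,w_*])$. Let $W_+$ solve $W_+'=H_+(W_+)-\gamma W_+$ with $W_+(0)=0$. It reaches $w_*$ with slope $g$ at the time

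$$d=\int_0^{w_*}\frac{dw}{H_+(w)-\gamma w}.$$

Given functions $j(t)>k(t)$, the positions of the front and the back, put

$$s_f=j(t)-\sigma(x),\qquad s_b=k(t)-\sigma(x),\qquad\Theta=\Phi(j(t))-\Phi(k(t))\in(0,1).$$

Let $\bar W$ be the solution, bounded as $t\to-\infty$, of

$$\bar W_t=\varepsilon(\bar U-\gamma\bar W),\qquad\bar U=H_-(\bar W)+J(\bar W)\Theta .\tag{2.6}$$

This ordinary differential equation contracts at rate at least $\varepsilon\gamma$. For numbers $j>k$, let $Z_{j,k}$ be the value of $(\bar U,\bar W)$ at $t=0$ for the functions $j+t$ and $k+t$.

**Definition.** Continuous data $(u_0,w_0)$ are *$\eta$-admissible*, with parameters $j,k$, if

$$|\varepsilon(j-k)-d|\le\eta,\qquad|(u_0,w_0)-Z_{j,k}|\le\eta\min\{1,e^{2\lambda(j-\sigma)}\}.$$

We have $|Z_{j,k}|\le Ce^{\mu(j-\sigma)}$, and $Z_{j,k}\to0$ as $\sigma\to-\infty$. So there are admissible data with compact support.

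Finally, fix a large constant $K_0$ and call $\{|s_f|\le K_0\}$ and $\{|s_b|\le K_0\}$ the *interface zones*. We choose $K_0$ so that, for $u$ close to $\bar U$ and $\bar W$ close to $[0,w_*]$:

- $f'(u)\le-\kappa$ outside these zones;
- $f(u)/u\le-\kappa$ if $s_f\le-K_0$ or $s_b\ge K_0$.

We also require $f'(\Phi)\le-\kappa$ for $|s|\ge K_0$.

## 3. Auxiliary results

In Lemmas 3.1 and 3.2, $\rho$ is any one of the weights $1$, $e^{\lambda s}$, $\cosh\lambda s$. Let $\mathcal L=\partial_t-\Delta-f'(\Phi)$.

**Lemma 3.1.** *There are $\nu,\ell_0>0$ and positive linear functionals $\ell_t$ with $|\ell_t(p)|\le C\|p\|_{\cosh\lambda s}$ and $\ell_t(1)\ge\ell_0$, such that solutions of $\mathcal Lp=h$ satisfy*

$$\ell_t(p(t))=\ell_{t_0}(p(t_0))+\int_{t_0}^t\ell_{t'}(h(t'))\,dt',\tag{3.1}$$

$$\|p(t)-\ell_t(p(t))\Phi_t\|_\rho\le Ce^{-\nu(t-t_0)}\|p(t_0)\|_\rho+C\sup_{[t_0,t]}\|h\|_\rho .\tag{3.2}$$

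**Proof.** We use Harris' theorem in the form of [HM]. Suppose that a Markov kernel $\Pi$ satisfies $\Pi\mathcal V\le\theta\mathcal V'+M$ with $\theta<1$ and $\mathcal V,\mathcal V'\ge0$. Suppose also that $\Pi(x,\cdot)\ge\alpha\pi$ on $\{\mathcal V'\le R\}$, where $\pi$ is a probability measure, $\alpha>0$ and $R>2M/(1-\theta)$. Then there are $\beta>0$ and $\theta'<1$, depending only on these constants, such that

$$\inf_{b\in\mathbb R}\|\Pi\varphi-b\|_{1+\beta\mathcal V'}\le\theta'\inf_{b\in\mathbb R}\|\varphi-b\|_{1+\beta\mathcal V}.$$

In [HM] one has $\mathcal V'=\mathcal V$, but the proof is a one-step estimate and does not use this.

First let $h=0$. Since $\mathcal L\Phi_t=0$, the map taking $p/\Phi_t$ at time $t_0$ to $p/\Phi_t$ at time $t_0+1$ is a Markov kernel. By (2.2) and (2.3),

$$e^{-\kappa(t-t_0)/4}\rho+M(1-e^{-\kappa(t-t_0)/4})\Phi_t$$

is a supersolution for large $M$. This is the drift condition, with $\mathcal V$ and $\mathcal V'$ equal to $\rho/\Phi_t$ at the two times.

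The function $\rho/\Phi_t$ is bounded below, and its sublevel sets lie in sets $\{|s|\le K\}$. On such a set Harnack's inequality gives $p(t_0+1,x)\ge c_K\,p(t_0+\frac12,y)$ for $p\ge0$, where $\sigma(y)=t_0$. This is the minorization condition.

Hence $\inf_b\|p(t)-b\Phi_t\|_\rho\le Ce^{-\nu(t-t_0)}\|p(t_0)\|_\rho$. The minimizing $b$ converges exponentially as $t\to\infty$, and we define $\ell_{t_0}(p(t_0))$ as its limit. This functional is linear and positive, and $\ell_t(\Phi_t)=1$. Since $\Phi_t\le C$, we get $\ell_t(1)\ge1/C$. The case $h\ne0$ follows from Duhamel's formula. $\square$

We may assume that $\nu\le\kappa/2$. In the next two lemmas the potentials are bounded by a fixed constant.

**Lemma 3.2.** *For every $T\ge1$ there are $K,\delta_T>0$ with the following property. On $[t_0,t_0+T]$ let*

$$|V-f'(\Phi)|\le\delta_T\ \text{ for }|s|\le K,\qquad V\le-\kappa\ \text{ for }|s|\ge2K_0 .$$

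*Let $p_t=\Delta p+Vp+h$, and let $b$ be the right side of (3.1) at $t=t_0+T$. Then, with $C$ independent of $T$,*

$$\|p(t_0+T)-b\Phi_t\|_\rho\le Ce^{-\nu T}\|p(t_0)\|_\rho+C\sup\|h\|_\rho .$$

**Proof.** Represent $p(t_0+T,x)$ by the Feynman–Kac formula for the reflected diffusion $X$ with generator $\Delta$. The process $\sigma(X)$ has bounded drift and diffusion coefficients. Put $I=\|p(t_0)\|_\rho+\sup\|h\|_\rho$. The paths on which $\sigma(X)$ moves by more than $L$ contribute at most $e^{-\nu T}I\rho$, if $L=L(T)$ is large.

Take $K'=K'(T)$ large. If $|s|\ge K'$, the remaining paths stay where $V\le-\kappa$. By (2.3) they contribute at most $(e^{-\kappa T/2}\|p(t_0)\|_\rho+C\sup\|h\|_\rho)\rho$. By (2.2), $|b|\Phi_t\le e^{-\nu T}I\rho$ there as well.

If $|s|\le K'$, the remaining paths stay in $\{|s|\le K\}$ for $K=K'+L+T$. So for small $\delta_T$, the function $p$ differs by at most $Ce^{-\nu T}I\rho$ from the solution of $\mathcal Lp=h$ with the same data. Now apply (3.2). $\square$

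**Lemma 3.3.** *There is $c_1>0$ such that the following holds for small $\varepsilon$. Let $\log\varpi$ be a $c_1\varepsilon$-Lipschitz function of $(t,\sigma(x))$, bounded below on bounded time intervals. Let $V\le-\kappa$, and let $(p,q)$ be a bounded solution on $[0,t_*]$ of*

$$p_t=\Delta p+Vp-q+h,\qquad q_t=\varepsilon(p-\gamma q).$$

*Then $\sup_t\|(p,q)\|_\varpi\le C\big(\|(p,q)(0)\|_\varpi+\sup_t\|h\|_\varpi\big)$.*

**Proof.** Let the sum in brackets be $1$, and let $M$ be the left side. Fix $y\in D$. Put $\omega=e^{-b|\sigma-\sigma(y)|}$, with $b>0$ so small that $|\nabla\omega|\le\sqrt\kappa\,\omega$. The coupling terms cancel in the derivative of $E=\int(\varepsilon p^2+q^2)\omega$, and we obtain

$$E'+\varepsilon\gamma E+\tfrac{\varepsilon\kappa}2\int p^2\omega\le C\varepsilon\int h^2\omega .$$

For $c_1\le\gamma/4$ this gives

$$\varepsilon\int_0^te^{-\varepsilon\gamma(t-t')}\int p(t')^2\omega\,dx\,dt'\le C\varpi(t,y)^2 .$$

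For $t'\ge1$ we have $|\nabla p|\le C(M+1)\varpi$. So for every $\theta>0$,

$$|p(t',y)|\le\theta(M+1)\varpi(t',y)+C_\theta\Big(\int p(t')^2\omega\Big)^{1/2}.$$

Insert this in $q(t)=e^{-\varepsilon\gamma t}q(0)+\varepsilon\int_0^te^{-\varepsilon\gamma(t-t')}p\,dt'$ and use the Cauchy–Schwarz inequality. We get $\sup\|q\|_\varpi\le C_\theta+C(\theta+\varepsilon)M$.

Since $V\le-\kappa$, Duhamel's formula and (2.3) give $\sup\|p\|_\varpi\le C(1+\sup\|q\|_\varpi)$. Choose $\theta$ small. $\square$

## 4. Persistence of the impulse

**Theorem 4.1.** *For every small $\delta>0$ there are $\eta,\varepsilon_1>0$ such that the following holds for $\varepsilon\le\varepsilon_1$. A solution of (1.1) with $\eta$-admissible data exists for all $t\ge0$. There are Lipschitz functions $j,k$, starting from the parameters of the data, such that*

$$|j'-1|+|k'-1|+|\varepsilon(j-k)-d|+\|(u,w)(t)-Z_{j(t),k(t)}\|\le C\delta,\tag{4.1}$$

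$$|u|+|w|\le Ce^{2\lambda s_f},\qquad|u|+|w|\le Ce^{-c\varepsilon\min\{t,(s_b)_+\}} .\tag{4.2}$$

*If the data equal $Z_{j,k}$,* then $2\lambda$ *may be replaced by $3\lambda$.*

**Proof.** We choose $T$ large, then $\delta$ small, then $\eta$ and $\varepsilon$ small. In Steps 1–3 the constants $C$ do not depend on $T$, and $o(1)$ refers to $\eta,\varepsilon\to0$ with $T$ and $\delta$ fixed.

We first construct $j,k$ on $\mathbb R$ with slope one, except for jumps at the times $t_i=iT$, $i\ge1$. Put

$$p=u-\bar U,\qquad q=w-\bar W,\qquad\zeta=\varepsilon(j-k)-d .$$

We prove by induction that, at each $t_i$,

$$\|p\|\le T^{1/4}\delta,\quad\|q\|\le\delta,\quad|\zeta|\le\delta,\quad|\text{jump of }j|\le T^{1/2}\delta,\quad|\text{jump of }k|\le T^2\delta .\tag{4.3}$$

This holds at $t_0=0$. Assume it up to $t_I$, and continue $j,k$ with slope one.

*Step 1: the approximate solution.* Fix $x$. Let $T_f$ and $T_b$ be the first times at which $s_f\ge0$ and $s_b\ge0$. The average slopes of $j$ and $k$ are $1+O(T^{-1/2}\delta)$ and $1+O(T\delta)$. By (2.2),

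$$\int\big(|\Theta-\mathbf 1_{[T_f,T_b]}|+|\nabla\Theta|+|D^2\Theta|\big)dt\le C.$$

Since $k(T_b)=j(T_f)+O(1)$, we also have $\varepsilon(T_b-T_f)=d+\zeta(T_b)+O(T^{-1/2}\delta+\varepsilon)$.

Equation (2.6) is contracting. So $\bar W$ is within $O(\varepsilon)$ of the solution with $\Theta$ replaced by $\mathbf 1_{[T_f,T_b]}$. That solution vanishes before $T_f$, equals $W_+(\varepsilon(t-T_f))$ up to $T_b$, and decreases afterwards. As $|\bar W_t|\le C\varepsilon$, we obtain

$$0\le\bar W\le w_*+C\delta,\quad\bar W\le C\varepsilon(1+|s_f|),\quad\bar W=w_*+g\zeta+O(T^{-1/2}\delta+\varepsilon+\varepsilon|s_b|).\tag{4.4}$$

Differentiating (2.6) in $x$ gives $|\nabla\bar W|+|D^2\bar W|\le C\varepsilon$ and $\partial_{\mathbf n}\bar W=0$.

Between the jumps let $\mathcal R=\bar U_t-\Delta\bar U-f(\bar U)+\bar W$. Up to $O(\varepsilon)$ we may compute it as if $\bar W$ were constant. Divide $D$ into two halves at $\sigma=(j+k)/2$.

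In the front half $\Phi(k)$ is negligible. There $\mathcal R$ is a smooth function of $(\bar W,\Phi(j))$ that vanishes when $\bar W=0$ or $\Phi(j)\in\{0,1\}$. By (2.2) and (4.4) it is $O(\varepsilon)$.

In the back half $1-\Phi(j)$ is negligible. There $\mathcal R$ is a smooth function of $(\bar W,\Phi(k))$ that vanishes when $\Phi(k)\in\{0,1\}$ and, by (2.5), when $\bar W=w_*$. Its derivative in $\bar W$ at $w_*$ is $\mathcal Lz+1$, where $z=H_+'(w_*)-J'(w_*)\Phi(k)$ and $\mathcal L$ is taken along $\Phi(k)$. Hence, on all of $D$,

$$\mathcal R=g\zeta(\mathcal Lz+1)+O\big(T^{-1/2}\delta e^{-\mu|s_b|}+\varepsilon\big),\qquad|\mathcal Lz+1|\le Ce^{-\mu|s_b|}.\tag{4.5}$$

*Step 2: the slow variable.* With $V=\int_0^1f'(\bar U+\theta p)\,d\theta$, the errors satisfy

$$p_t=\Delta p+Vp-q-\mathcal R,\qquad q_t=\varepsilon(p-\gamma q).$$

By Gronwall's inequality the solution exists up to $t_{I+1}$, and $\|p\|\le C_T\delta$ up to that time. Let $\hat V$ equal $-\kappa$ in the interface zones and $V$ elsewhere, so that $\hat V\le-\kappa$.

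Write $(V-\hat V)p-\mathcal R=h_1+O(\varepsilon)$. Here $h_1$, like the jumps of $p$, is bounded by $C_T(1/\cosh\lambda s_f+1/\cosh\lambda s_b)$. Let $p_1$ start from zero, solve $\partial_tp_1=\Delta p_1+\hat Vp_1+h_1$, and have the same jumps as $p$. By (2.3), $\int|p_1(t,x)|\,dt\le C_T$ for every $x$. Therefore

$$q_1=\varepsilon\int_0^te^{-\varepsilon\gamma(t-t')}p_1\,dt'$$

is bounded by $C_T\varepsilon$. The pair $(p-p_1,q-q_1)$ solves the system of Lemma 3.3 with a source bounded by $C_T\varepsilon$. That lemma, with $\varpi=1$, gives $\|q\|\le C_T(\eta+\varepsilon)=o(1)$ up to $t_{I+1}$.

*Step 3: the new positions.* Work on $[t_I,t_{I+1})$, with the source $h=-q-\mathcal R=O(\delta)$. Replacing $V$ by $-\kappa$ in one interface zone changes $p$ by $o(1)$ in the opposite half of $D$. This follows from the Feynman–Kac formula, since the distance involved is of order $1/\varepsilon$.

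By (2.5), $f'(m-\Phi)=f'(\Phi)$. So Lemma 3.2 with $\rho=1$ applies at both interfaces, and at time $t_{I+1}-$ it gives

$$\|p-c_f\Phi_t(j)-c_b\Phi_t(k)\|\le Ce^{-\nu T}T^{1/4}\delta+C\delta .$$

The numbers $c_f$ and $c_b$ are the right side of (3.1) along $\Phi(j)$ and $\Phi(k)$.

We have $\|h\|_{\cosh\lambda s_f}=o(1)$, so $|c_f|\le CT^{1/4}\delta$. By (3.1), $\int\ell(\mathcal Lz)\,dt=O(1)$. So (4.5) gives

$$c_b=-g\zeta M+O(T^{1/2}\delta),\qquad M=\int_{t_I}^{t_{I+1}}\ell_{k(t)}(1)\,dt\in[\ell_0T,CT].$$

Let $j$ jump by $c_f$ and $k$ by $-c_b$. Since $J(0)=J(w_*)=1$, the function $\bar U$ jumps by $c_f\Phi_t(j)+c_b\Phi_t(k)$, up to an error $C_T\delta^2+o(1)$. Thus the bounds on $p$ and on the jumps in (4.3) hold at $t_{I+1}$, if $T$ is large.

The jump of $\zeta$ is

$$\varepsilon(c_f+c_b)=\varepsilon\big(-g\zeta M+O(T^{1/2}\delta)\big).$$

It is smaller than $\delta/2$ in absolute value, and it has the sign of $-\zeta$ when $|\zeta|\ge\delta/2$. So $|\zeta|\le\delta$ persists, and the induction is complete.

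*Step 4: conclusion.* The constant $T$ is now fixed. Compare $\bar W(t)$ with the second component of $Z_{j(t),k(t)}$. In the two versions of (2.6), a switching time that lies a time $\tau$ in the past differs by at most $C\delta\tau+C$. Its effect at time $t$ is at most $C\varepsilon(\delta\tau+1)e^{-\varepsilon\gamma\tau/2}\le C(\delta+\varepsilon)$. Replacing $j,k$ by their piecewise linear interpolants, we get (4.1).

In $\{s_f\le-K_0\}$ we have $f(u)/u\le-\kappa$. So $(|u|,|w|)$ is a subsolution of the cooperative system

$$y_t=\Delta y-\kappa y+z,\qquad z_t=\varepsilon y .$$

By (2.3), the pair $M(1,\kappa/2)e^{\lambda's_f}$ is a supersolution for $\lambda'\in\{2\lambda,3\lambda\}$ and small $\varepsilon$. This proves the first bound in (4.2) and the last assertion.

Finally, $(u,w)$ solves the system of Lemma 3.3 with a bounded source supported in $\{s_f\ge-K_0,\ s_b\le K_0\}$. Taking $\varpi=e^{-c\varepsilon\min\{t,(s_b)_+\}}$ gives the second bound. $\square$

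## 5. The linearized equation

**Theorem 5.1.** *There is $\eta>0$ such that the following holds for small $\varepsilon$. Let $(u,w)$ have $\eta$-admissible data, and let*

$$p_t=\Delta p+f'(u)p-q,\qquad q_t=\varepsilon(p-\gamma q),\qquad|(p,q)(0)|\le\min\{1,e^{\lambda s_f}\}.\tag{5.1}$$

*Then there is a number $A_\infty$ with $|A_\infty|\le C_\varepsilon$ and*

$$\|(p,q)(t)-A_\infty(u_t,w_t)(t)\|\le C_\varepsilon e^{-c\varepsilon t},\qquad t\ge2 .$$

**Proof.** We apply Theorem 4.1 with a small $\delta$. We use time windows of two fixed lengths. In this proof $o(1)$ denotes a quantity that can be made arbitrarily small, for given window lengths, by taking $\delta$ and then $\varepsilon$ small. Put

$$\rho=e^{\lambda s_b},\qquad\rho'=\cosh\lambda s_b .$$

The pair $(P,Q)=(u_t,w_t)$ solves the equations in (5.1). By parabolic regularity and (4.2), for $t\ge2$,

$$|P|+|Q|/\varepsilon\le C\min\{1,e^{2\lambda s_f}\},$$

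and $P$ is uniformly Hölder continuous. Interpolating with (4.1) near the interfaces, and using the weights away from them, we get

$$\|P-\Phi_t(j)\|_{e^{\lambda s_f}}+\|P+\Phi_t(k)\|_{\rho'}+\|Q/\varepsilon-g+\Phi(k)\|_{\rho'}=o(1).\tag{5.2}$$

Choose points $x_f(t)$ and $x_b(t)$ with $s_f=0$ and $s_b=0$ respectively. Let $A(t)$ and $B(t)$ be the values of $p/P$ at these points. They are the phases of the front and the back. Put $b=B-A$ and

$$F_1=\|p-AP\|_\rho,\quad F_2=\varepsilon^{-1}\|q-AQ\|_\rho,\quad G=F_1+F_2,\quad R=\|p-BP\|_{\rho'} .$$

Evaluating at $x_b$ shows that $|b|\le CF_1$. For any number $A'$,

$$|A-A'|\le C\rho(x_f)\|p-A'P\|_\rho,\qquad\|P\|_\rho+\|Q\|_\rho/\varepsilon\le C/\rho(x_f).\tag{5.3}$$

Hence $F_1\le C\|p-A'P\|_\rho$. In the same way $R\le C\|p-B'P\|_{\rho'}$ for any number $B'$.

Fix a window $[t,t+T]$. In it we replace $j,k$ by functions of slope one, which changes the weights by a factor at most $2$. Quantities without a time argument are taken at time $t$. The pairs

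$$(\hat p,\hat q)=(p,q)-A(t)(P,Q),\qquad(\check p,\check q)=(p,q)-B(t)(P,Q)$$

are exact solutions of the linearized system, and $\check q=\hat q-bQ$. By Gronwall's inequality, throughout the window,

$$\|(\hat p,\hat q)\|_\rho\le C_T(F_1+\varepsilon F_2),\qquad\|(\check p,\check q)\|_{\rho'}\le C_T(R+\varepsilon G).\tag{5.4}$$

*Step 1: the front.* Let $V$ equal $-\kappa$ in the back zone and $f'(u)$ elsewhere. Then $\hat p_t=\Delta\hat p+V\hat p+h$ with $h=(f'(u)-V)\hat p-\hat q$. In the back zone write $\hat p=\check p+bP$. For $\hat q$, integrate its equation and use (5.4). This gives

$$\|h\|_\rho\le C_T(|b|+R+\varepsilon G).$$

In the window $\rho$ is a constant multiple of $e^{\lambda s_f}$. So Lemma 3.2, (5.2) and (5.3) give

$$F_1(t+T)\le(Ce^{-\nu T}+o(1))F_1+C_T(|b|+R+\varepsilon G).$$

At a fixed point $x$ the weight $\rho$ grows by the factor $e^{\lambda T}$ over the window. Hence the equation for $\hat q$, with (5.3) and (5.4), gives

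$$F_2(t+T)\le Ce^{-\lambda T}F_2+C_T(F_1+\varepsilon F_2),$$

$$|A(t+T)-A(t)|\le C_T\,\rho(x_f)\,G\le e^{-c/\varepsilon}C_TG.\tag{5.5}$$

*Step 2: the back.* Now let $V$ equal $-\kappa$ in the front zone and $f'(u)$ elsewhere. Then $\check p_t=\Delta\check p+V\check p+h$ with $h=(f'(u)-V)\check p-\check q$. The first term of $h$ has $\rho'$-norm at most $e^{-c/\varepsilon}C_TG$.

By (5.4), $\check q$ changes during the window by $o(1)(R+\varepsilon G)$ in this norm. At time $t$, (5.2) gives

$$-\check q(t)=bQ(t)-\hat q(t)=\varepsilon gb+O(\varepsilon G)\rho(t)+o(1)\,\varepsilon G\rho'(t),$$

where we used $\Phi(k)\le C\rho$. For $t'\ge t$ we have $\rho(t)\le Ce^{-\lambda(t'-t)}\rho'(t')$. Consequently

$$\|h(t')-\varepsilon gb\|_{\rho'}\le C\varepsilon Ge^{-\lambda(t'-t)}+o(1)(R+\varepsilon G),$$

with $C$ independent of $T$. Lemma 3.2 now gives

$$\|\check p(t+T)-c_b\Phi_t(k)\|_{\rho'}\le(Ce^{-\nu T}+o(1))R+C\varepsilon G,\qquad c_b=\varepsilon gMb+O(R+\varepsilon G),$$

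where $M=\int\ell(1)\,dt'\in[\ell_0T,CT]$. By (5.2) we may replace $\Phi_t(k)$ by $-P$. It follows that

$$R(t+T)\le(Ce^{-\nu T}+o(1))R+C\varepsilon G,\qquad B(t+T)-B(t)=-\varepsilon gMb+O(R+\varepsilon G).$$

Together with (5.5), the second relation gives

$$|b(t+T)|\le(1-c_2\varepsilon T)|b|+C(R+\varepsilon G),\qquad c_2=g\ell_0.\tag{5.6}$$

Here too $C$ is independent of $T$.

*Step 3: conclusion.* Fix $T_1$ large, then $\theta>0$ small, and put $F=F_1+\theta F_2$. Steps 1 and 2 yield

$$F(t+T_1)\le\tfrac12F+C(|b|+R),\qquad R(t+T_1)\le\tfrac12R+C\varepsilon F.\tag{5.7}$$

Let $t_i=2+iT_1$. For a quantity $X$ and a fixed $I$, write $X_*=\max_{i\le I}e^{c_2\varepsilon t_i/2}|X(t_i)|$. Let $S=F(2)+R(2)$, so that $S\le C_\varepsilon$. By (5.7),

$$R_*+\varepsilon F_*\le C(S+\varepsilon b_*).$$

Use (5.6) with $T=T_2$, a multiple of $T_1$, and sum the geometric series. We get

$$b_*\le C_{T_2}S+\frac{C(S+\varepsilon b_*)}{\varepsilon T_2}.$$

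Choose $T_2\ge2C$. Then $b_*+F_*\le C_\varepsilon$, uniformly in $I$.

By (5.5), $A(t_i)$ converges exponentially to a limit $A_\infty$ with $|A_\infty|\le C_\varepsilon$. Hence $|p-A_\infty P|\le C_\varepsilon e^{-c\varepsilon t}$ in both interface zones. So $(p,q)-A_\infty(P,Q)$ solves the system of Lemma 3.3 with a source of this size. That lemma, with $\varpi=e^{-c\varepsilon t}$, completes the proof. $\square$

## 6. Impulse propagation in random channels

We first state the result for a fixed channel.

**Theorem 6.1.** *Let Assumptions 1–3 hold; in particular, it suffices that Assumptions 1 and 2 hold and $a\le a_0(N,\Lambda)$. There are $\eta,\varepsilon_0>0$ and a function $\vartheta(\varepsilon)\to0$ as $\varepsilon\to0$, all depending only on $N,\Lambda,a,\gamma,\mu$, such that for $\varepsilon\le\varepsilon_0$ system (1.1) has a solution $(U,W)$ on $\mathbb R\times D$ with the following properties.*

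*(1) (Shape.) There are Lipschitz functions $j,k$ on $\mathbb R$ such that*

$$|j'-1|+|k'-1|+|\varepsilon(j-k)-d|+\|(U,W)(t)-Z_{j(t),k(t)}\|\le\vartheta(\varepsilon),$$

$$|U|+|W|\le C\min\{e^{3\lambda s_f},\,e^{-c\varepsilon(s_b)_+}\}.$$

*The pair $(U,W)(t)$ is $\eta/2$-admissible for every $t$.*

*(2) (Stability.) For every solution with $\eta$-admissible data there is $t_0$ such that*

$$\|(u,w)(t)-(U,W)(t+t_0)\|\le C_\varepsilon e^{-c\varepsilon t},\qquad t\ge0 .$$

*(3) (Uniqueness.) Every solution on $\mathbb R\times D$ that is $\eta$-admissible along a sequence of times tending to $-\infty$ is a time shift of $(U,W)$.*

**Proof.** Take $\eta$ from Theorem 5.1.

(1) Start (1.1) from $Z_{j_0,\,j_0-d/\varepsilon}$. Theorem 4.1 applies with a number $\delta=\delta(\varepsilon)$ that tends to zero sufficiently slowly. Shift time so that $j(0)=0$, and let $j_0\to-\infty$. The functions $u$ are equicontinuous by parabolic regularity. So are the functions $w$, by the second equation of (1.1). A subsequential limit of $(u,w,j,k)$ satisfies the stated bounds. Moreover,

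$$|(U,W)-Z_{j,k}|\le C\min\{\delta,e^{3\lambda s_f}\}\le C\delta^{1/3}\min\{1,e^{2\lambda s_f}\},$$

which gives admissibility for small $\varepsilon$.

(2) Let the data have parameters $j_0,k_0$, and choose $t_1$ with $j(t_1)=j_0$. Join the data to $(U,W)(t_1)$ by a path with three pieces:

- the segment from the data to $Z_{j_0,k_0}$;
- the curve $Z_{j_0,k}$, with $k$ running from $k_0$ to $k(t_1)$;
- the segment from $Z_{j_0,k(t_1)}$ to $(U,W)(t_1)$.

Parametrize this path by $\theta\in[0,1]$. It consists of $\eta$-admissible data, and its derivative in $\theta$ is bounded by $C_\varepsilon\min\{1,e^{\lambda s_f}\}$.

Let $z^\theta(t)$ be the corresponding solutions. The derivative $\partial_\theta z^\theta$ solves the linearized system. By Theorem 5.1 there is a function $A(\theta)$, bounded by $C_\varepsilon$, such that

$$\|\partial_\theta z^\theta(t)-A(\theta)\partial_tz^\theta(t)\|\le C_\varepsilon e^{-c\varepsilon t}.$$

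The function $A$ is measurable, being a pointwise limit of piecewise continuous functions of $\theta$. Put $\alpha(\theta)=\int_0^\theta A$. For $t\ge2+\sup|\alpha|$,

$$\Big\|\frac d{d\theta}\,z^\theta(t-\alpha(\theta))\Big\|\le C_\varepsilon e^{-c\varepsilon t}.$$

Integrating in $\theta$ proves (2) for these $t$. For smaller $t$ the estimate holds because the solutions are bounded.

(3) Let $z$ be such a solution, admissible at times $t_i\to-\infty$. By (2) there are numbers $r_i$ with

$$\|z(t)-(U,W)(t+r_i)\|\le C_\varepsilon e^{-c\varepsilon(t-t_i)},\qquad t\ge t_i .$$

If $|r_i|\to\infty$ along a subsequence, then $z\equiv0$ by the decay in (1). This contradicts admissibility. So a subsequence of $r_i$ converges, and $z$ is a shift of $(U,W)$. $\square$

Let $\tau(y)$ be the first time at which $U$ reaches $\frac12$ on the cross-section $\{x_1=y\}$.

**Theorem 6.2.** *Let Assumptions 2 and 4 hold, and let $\varepsilon$ be small.*

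*(1) There is a non-random $c^*_\varepsilon\in(0,\infty)$ such that $\tau(y)/y\to1/c^*_\varepsilon$ almost surely as $y\to\infty$. Almost surely, every solution with $\eta$-admissible data satisfies, for every $\theta>0$,*

$$\lim_{t\to\infty}\ \sup_{|x_1-c^*_\varepsilon t|\ge\theta t}(|u|+|w|)=0,\qquad\liminf_{t\to\infty}\ \sup_Du\ge1-C\vartheta(\varepsilon).$$

*As $\varepsilon\to0$, $c^*_\varepsilon$ converges to the speed of the Nagumo front.*

*(2) If Assumption 5 also holds, then $y^{-1/2}\big(\tau(y)-\tau(0)-y/c^*_\varepsilon\big)$ converges in law to a centred Gaussian variable, possibly degenerate.*

**Proof.** (1) The channels satisfying Assumptions 1 and 3 with given constants form a compact set under local convergence. A limit of fronts is a front, and a limit of pulses is a solution that is admissible at all times. By Lemma 2.1 and Theorem 6.1(3), $\Phi$ and $(U,W)$, taken up to a time shift, depend continuously on $D$ and commute with translations of $D$.

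So $\tau$ has stationary increments. For $x_1=y$ we have $j(\tau(y))=\sigma(x)+O(1)$. Hence the unit increments of $\tau$ are bounded, and $\tau(y)-\tau(0)\ge cy-C$ for $y\ge0$. By the ergodic theorem, $\tau(y)/y$ has a positive finite limit. This limit is invariant under all shifts, so it is non-random.

The same argument applies to $\sigma(x)/x_1$. The two speeds have ratio $1+O(\vartheta(\varepsilon))$, because $|j'-1|\le\vartheta(\varepsilon)$. The assertions about $(u,w)$ follow from Theorem 6.1(1) and (2).

(2) Here the constants may depend on $\varepsilon$. Put $\xi(D)=\tau(1)-\tau(0)$. We claim that if $D$ and $D'$ coincide on $\{|x_1|\le L\}$, then

$$|\xi(D)-\xi(D')|\le Ce^{-cL}.\tag{6.1}$$

Take a point $y$ with $y_1=-\theta L$, where $\theta$ is small. Normalize both Nagumo fronts to equal $\frac12$ at $(0,y)$. By compactness and Lemma 2.1, their difference tends to zero as $L\to\infty$ on every fixed neighbourhood of $(0,y)$, uniformly in $D$ and $D'$. Cut off $Z_{0,-d/\varepsilon}$ outside a large fixed neighbourhood of $y$. For large $L$, the resulting data are $\eta$-admissible in both channels.

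Consider the two solutions with these data. On the common part of the channels, the maximum principle bounds their difference by $Ce^{Ct-L}\cosh\hat x$. They reach $\{0\le x_1\le1\}$ at times between $c\theta L$ and $C\theta L$. For small $\theta$ their difference there is at most $Ce^{-L/2}$.

By Theorem 6.1(2), at these times each solution is within $Ce^{-c\theta L}$ of a shift of the pulse of its own channel. By (5.2), each pulse crosses the level $\frac12$ at its front with time derivative at least $c$. This proves (6.1).

By (6.1), the bounded variable $\xi$ is within $Ce^{-cL}$ of its conditional expectation given the shape of $D\cap\{|x_1|\le L\}$. A bounded stationary functional of a strongly mixing sequence satisfies the central limit theorem if both the mixing coefficients and the $L^1$ errors of these approximations are summable [IL, Theorem 18.6.3]. Applying this to the integer translates of $\xi$ completes the proof. $\square$

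## References

[BBC] H. Berestycki, J. Bouhours, G. Chapuisat, Front blocking and propagation in cylinders with varying cross section, *Calc. Var. PDE* 55 (2016).

[BH] H. Berestycki, F. Hamel, Generalized transition waves and their properties, *Comm. Pure Appl. Math.* 65 (2012).

[Ca] G. Carpenter, A geometric approach to singular perturbation problems with applications to nerve impulse equations, *J. Differential Equations* 23 (1977).

[FH] M. Freidlin, W. Hu, Wave front propagation for a reaction-diffusion equation in narrow random channels, arXiv:1303.6943.

[FM] P. Fife, J. McLeod, The approach of solutions of nonlinear diffusion equations to travelling front solutions, *Arch. Rational Mech. Anal.* 65 (1977).

[GR] P. Gurevich, S. Reichelt, Pulses in FitzHugh–Nagumo systems with rapidly oscillating coefficients, *Multiscale Model. Simul.* 16 (2018).

[Ha] S. Hastings, On the existence of homoclinic and periodic orbits for the FitzHugh–Nagumo equations, *Quart. J. Math.* 27 (1976).

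[HM] M. Hairer, J. Mattingly, Yet another look at Harris' ergodic theorem for Markov chains, *Progr. Probab.* 63 (2011).

[HS] H. J. Hupkes, B. Sandstede, Stability of pulse solutions for the discrete FitzHugh–Nagumo system, *Trans. Amer. Math. Soc.* 365 (2013).

[IL] I. Ibragimov, Yu. Linnik, *Independent and Stationary Sequences of Random Variables*, Wolters-Noordhoff, 1971.

[J] C. Jones, Stability of the travelling wave solution of the FitzHugh–Nagumo system, *Trans. Amer. Math. Soc.* 286 (1984).

[N] J. Nolen, An invariance principle for random traveling waves in one dimension, *SIAM J. Math. Anal.* 43 (2011).

[NR] J. Nolen, L. Ryzhik, Traveling waves in a one-dimensional heterogeneous medium, *Ann. Inst. H. Poincaré C* 26 (2009).

[RS] J. Rauch, J. Smoller, Qualitative theory of the FitzHugh–Nagumo equations, *Adv. Math.* 27 (1978).

[S] D. Sattinger, On the stability of waves of nonlinear parabolic systems, *Adv. Math.* 22 (1976).

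[SH] W. Schouten-Straatman, H. J. Hupkes, Traveling waves for spatially discrete systems of FitzHugh–Nagumo type with periodic coefficients, *SIAM J. Math. Anal.* 51 (2019).

[TBS] A. Talidou, A. Burchard, I. M. Sigal, Near-pulse solutions of the FitzHugh–Nagumo equations on cylindrical surfaces, *J. Nonlinear Sci.* 31 (2021).

[Y] E. Yanagida, Stability of fast travelling pulse solutions of the FitzHugh–Nagumo equations, *J. Math. Biol.* 22 (1985).

[Z] A. Zlatoš, Existence and non-existence of transition fronts for bistable and ignition reactions, *Ann. Inst. H. Poincaré C* 34 (2017).
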